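\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}

\begin{document}

\title[An almost K\"ahler Arakelov inequality]{An Arakelov inequality for almost K\"ahler manifolds, and the Borthwick--Uribe invariant in dimension four}
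\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n$. A compatible almost complex structure $J$ determines a metric $\beta=\omega(\cdot,J\cdot)$, with Levi-Civita connection $\nabla$. The structure is K\"ahler exactly when the function
$$
|\nabla J|^2=\sum_{a,b}|(\nabla_{e_a}J)e_b|^2
$$
vanishes, where $(e_a)$ is an orthonormal frame.

This function has a spectral meaning. Suppose that $L$ is a hermitian line bundle of curvature $-i\omega$, and let $\Delta_k$ be the Laplacian on $L^{\otimes k}$. Guillemin and Uribe \cite{GU} showed that $\Delta_k-nk$ has a bounded cluster of low eigenvalues, asymptotically distributed like the values of a smooth function on $X$. Borthwick and Uribe \cite{BU} found that this spectral density function is a universal multiple of $|\nabla J|^2$. (The multiple is $1/24$, by the later computation of Ma and Marinescu \cite{MM08}.) They then introduced the symplectic invariant
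$$
j(X,\omega)=\inf_J\ \sup_X|\nabla J|^2 ,
$$
where $J$ runs over the compatible structures. Thus $j/24$ is the infimum over $J$ of the top of the limiting spectral band. Note that $j(X,c\omega)=j(X,\omega)/c$.

Borthwick and Uribe asked whether $j$ can be positive. They recorded Abreu's observation that it vanishes on Thurston's manifold, which is not K\"ahler (see also \cite{CGGH}). Evans \cite{Ev} proved that the analogous infimum for the $L^2$ norm is zero whenever $[\omega]$ is rational. The difficulty in bounding $j$ from below is that the competing metrics obey no bounds on curvature, diameter or injectivity radius.

We will show that $j$ alone controls a basic positivity property of K\"ahler fibrations, and use this to answer the question in dimension four, the lowest in which it arises. Let $K=-c_1(X)$. Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and write $\sigma$ both for an area form of total area one and for its class. Given a continuous map $f:X\to\Sigma$ and $\ell\in H^2(X;\bbR)$, set
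$$
\chi(\ell)=\int_X e^{\ell+K}\Td(X),\qquad
\chi_f(\ell)=\int_X f^*\sigma\; e^{\ell+K}\Td(X).
$$
Call a class \emph{virtually integral} if it becomes integral on a finite cover of $X$, and \emph{admissible} if it is a limit of virtually integral classes. The central result of the paper is the following.

\begin{theorem}\label{main}
If $s>j(X,\omega)/32\pi$ and $s[\omega]$ is admissible, then for every continuous map $f:X\to\Sigma$,
$$
\chi(s[\omega])\ \ge\ (g-1)\,\bigl|\chi_f(s[\omega])\bigr| .
$$
\end{theorem}

When $f$ is a holomorphic fibration and $\ell$ is the class of an ample bundle $L$, the number $\chi(\ell)-(g-1)\chi_f(\ell)$ is the degree of $f_*(K_{X/\Sigma}\otimes L)$. Its nonnegativity belongs to the semipositivity theory of Arakelov, Fujita and Koll\'ar \cite{Ar,Fu,Kol}. In Theorem~\ref{main}, $J$ need not be integrable and $f$ need not bear any relation to $J$.

The first application shows that the oriented smooth type of a four-manifold can force $j$ to be positive.

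\begin{theorem}\label{allforms}
There is a closed oriented smooth four-manifold $X$ which admits symplectic forms inducing its orientation, and such that $j(X,\omega)>0$ for every one of them.
\end{theorem}

The examples are surface bundles over surfaces with negative signature. On \emph{any} such bundle, all forms that are nondegenerate on the fibers have $j>0$ (Proposition~\ref{bundles}).

The second application shows that the vanishing of $j$ is not preserved along paths of symplectic forms. In fact the scale-invariant quantity $j\cdot\vol^{1/2}$ can be unbounded on the deformation class of a K\"ahler form.

\begin{theorem}\label{product}
Let $F$ be a closed oriented surface of genus $h\ge2$. For a suitable $\Sigma$ there are symplectic forms $\omega_A$, $A>0$, on $\Sigma\times F$, with $\omega_A$ of volume $A$, each joined by a path of symplectic forms to a product K\"ahler form, such that
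$$
32\pi(h-1)\Bigl(\frac1A-1\Bigr)\ \le\ j(\Sigma\times F,\omega_A)\ \le\ \frac{C}{A},
$$
with $C$ independent of $A$.
\end{theorem}

In higher dimensions we can determine $j$ up to a factor of two. Let $p:X\to S$ be a smooth family of polarized abelian varieties, with zero section, over a compact Riemann surface of genus at least two. Its \emph{height} $\lambda\ge0$ is the degree of the Hodge bundle $\bbE=p_*\Omega^1_{X/S}$. The family is a flat torus bundle. The polarization gives a closed 2-form $v$ on $X$ which is translation invariant on the fibers and whose kernel is the flat horizontal distribution. Let $\Sigma$ be $S$ with the opposite orientation, and put $\omega_A=v+A\,p^*\sigma$.

\begin{theorem}\label{height}
For every $A>0$,
$$
\frac{16\pi\lambda}{A}\ \le\ j(X,\omega_A)\ \le\ \frac{32\pi\lambda}{A}.
$$
\end{theorem}

Families of positive height exist in every relative dimension $\ge2$, for instance over compact Shimura curves. The proof also shows that the constant $32\pi$ in Theorem~\ref{main} cannot be replaced by a number larger than $64\pi$. We have not closed this gap of a factor of two, and our method says nothing about simply connected four-manifolds.

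The proof of Theorem~\ref{main} has two parts. The first is a Kodaira vanishing theorem for the spin$^c$ Dirac operator whose threshold is $\sup|\nabla J|^2/16$. The vanishing theorems of \cite{BU96,MM02} hold above a threshold that depends on the curvature. Vanishing for a single operator only gives $\chi\ge0$, which is too weak for our purposes: for the forms of Theorem~\ref{product}, $\chi(s[\omega])$ is positive for all $s>0$. In the second part we therefore twist by all stable bundles on $\Sigma$ of degree one and large rank. The kernels form a vector bundle over the moduli space. If the inequality failed, the Chern classes of this bundle would force a nonempty Brill--Noether locus to be homologous to zero.

Several of these ideas have algebraic precedents. Positivity of direct images is deduced from vanishing in \cite{Kol}, and families of flat twists give numerical inequalities in generic vanishing theory \cite{LP}. The vanishing of the Chern classes of an index bundle above its rank is the source of Mumford's relations \cite[\S9]{AB}.

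\section{Preliminaries}

Fix a compatible $J$. Let $\theta^1,\dots,\theta^n$ be a local unitary frame of $(1,0)$-forms, so that $\omega=i\sum\theta^a\wedge\bar\theta^a$, and let $Z_1,\dots,Z_n$ be the dual frame. The monomials in the $\theta^a,\bar\theta^a$ are orthonormal. We write $\Lambda$ for the adjoint of multiplication by $\omega$.

Let $E$ be a hermitian vector bundle with a unitary connection of curvature $\Theta$. On $E$-valued forms the covariant exterior derivative splits as
$$
d=\mu+\del+\dbar+\mubar,
$$
with terms of bidegrees $(2,-1)$, $(1,0)$, $(0,1)$ and $(-1,2)$. The operators $\mu$ and $\mubar$ have order zero. Since $d\omega=0$, we have the almost K\"ahler identities (see \cite{CW}):
\begin{equation}\label{ident}
[\Lambda,\del]=i\dbar^*,\quad [\Lambda,\dbar]=-i\del^*,\quad
[\Lambda,\mubar]=i\mu^*,\quad [\Lambda,\mu]=-i\mubar^* .
\end{equation}
These are usually stated for scalar forms. They are of first order, so the twisted version follows by using a unitary frame of $E$ that is parallel at a given point.

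\begin{lemma}\label{norm}
The function $\nu=\sum_a|(d\theta^a)^{0,2}|^2$ equals $|\nabla J|^2/16$. For every $u\in\Omega^{0,*}(X;E)$ we have $|\mu u|^2\le\nu|u|^2$ pointwise.
\end{lemma}

\begin{proof}
Put $N_J(x,y)=[Jx,Jy]-[x,y]-J[Jx,y]-J[x,Jy]$. Because $\omega$ is closed,
$$
2\beta((\nabla_xJ)y,z)=\beta(N_J(y,z),Jx),
$$
see \cite[IX, \S4]{KN}. Hence $4|\nabla J|^2=\sum_{a,b}|N_J(e_a,e_b)|^2$. We evaluate this sum in the frame $Z_a,\bar Z_a$, using $N_J(Z_a,\bar Z_b)=0$ and $N_J(\bar Z_a,\bar Z_b)=-4[\bar Z_a,\bar Z_b]^{1,0}$. The result is
$$
32\sum_{a,b,c}|d\theta^c(\bar Z_a,\bar Z_b)|^2=64\nu .
$$

Next let $\xi_a=\mu\bar\theta^a$, so that $\nu=\sum|\xi_a|^2$, and let $\iota_a$ be contraction with $\bar Z_a$. Then $\mu u=\sum\xi_a\wedge\iota_au$. At a given point, choose the $\bar\theta^a$ to be eigenvectors of $\mu^*\mu$. The $(2,0)$-forms $\xi_a$ are then orthogonal, and
$$
|\mu u|^2=\sum_a|\xi_a|^2|\iota_au|^2\le\nu|u|^2 .\qedhere
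$$
\end{proof}

Give $\Sigma$ a complex structure inducing its orientation. Let $M_N$ be the moduli space of stable holomorphic bundles on $\Sigma$ of rank $N$ and degree one. We need the following classical facts.

\begin{theorem}\label{moduli}\cite{NS,AB,Do}
The space $M_N$ is a smooth projective variety and carries a universal bundle $\calU\to M_N\times\Sigma$. The Kodaira--Spencer map identifies its tangent space at $U$ with $H^1(\End U)$. There is a smooth hermitian metric on $\calU$ whose Chern connection on each slice $\{U\}\times\Sigma$ has curvature $-(2\pi i/N)\,\sigma\otimes\mathrm{Id}$.
\end{theorem}

The metric on each slice is the Narasimhan--Seshadri metric, which is unique up to a positive constant. Since stable bundles are simple, the implicit function theorem provides local choices depending smoothly on $U$. These are patched by a partition of unity on $M_N$.

Finally, for a cohomology class $\gamma$ of even degree, let $\gamma^\vee$ be obtained by multiplying the component of degree $2k$ by $(-1)^k$. Then $\ch(E)^\vee=\ch(E^*)$ and $\Td(X)^\vee=e^K\Td(X)$. Integration over a fiber of dimension $2n$ satisfies
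\begin{equation}\label{vee}
\Bigl(\int\gamma\Bigr)^\vee=(-1)^n\int\gamma^\vee .
\end{equation}

\section{Dirac operators over the moduli space}

\subsection{The vanishing theorem}

Consider the Dirac operator $D=\dbar+\dbar^*$ on $\Omega^{0,*}(X;E)$. For an $\End E$-valued 2-form $R$, let $\norm{R}_\infty$ be the supremum of the operator norms of $R(x,y)$ over unit vectors $x,y$.

\begin{proposition}\label{vanish}
Write $i\Theta=-t\,\omega\otimes\mathrm{Id}+R$ with $t>0$. If $u\in\Omega^{0,*}(X;E)$ has no component of degree $n$, then
$$
\norm{Du}^2\ \ge\ \Bigl(t-\frac1{16}\sup_X|\nabla J|^2-C_n\norm{R}_\infty\Bigr)\norm{u}^2 ,
$$
where $C_n$ depends only on $n$.
\end{proposition}

\begin{proof}
The operators $\mubar$ and $\Lambda$ vanish on $\Omega^{0,*}$. So on this space the components of bidegree $(1,1)$ and $(0,2)$ of the equation $d^2=\Theta$ are
\begin{equation}\label{dsquare}
\del\dbar+\dbar\del+\mubar\mu=\Theta^{1,1},\qquad
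\dbar^2=-\mubar\del+\Theta^{0,2}.
\end{equation}
On the same space, \eqref{ident} gives
$$
i\Lambda\del\dbar=-\dbar^*\dbar,\qquad
i\Lambda\dbar\del=\del^*\del-\dbar\dbar^*,\qquad
i\Lambda\mubar\mu=\mubar\,\mubar^*-\mu^*\mu .
$$
Applying $i\Lambda$ to the first equation of \eqref{dsquare}, we obtain
$$
\dbar^*\dbar+\dbar\dbar^*=\del^*\del+\mubar\,\mubar^*-\mu^*\mu-i\Lambda\Theta^{1,1}.
$$
Now $\norm{Du}^2=\norm{\dbar u}^2+\norm{\dbar^*u}^2+2\re\pair{\dbar^2u,u}$. By the second equation of \eqref{dsquare}, the last term completes a square:
\begin{equation}\label{weitz}
\norm{Du}^2=\norm{\del u-\mubar^*u}^2-\norm{\mu u}^2
-\pair{i\Lambda\Theta^{1,1}u,u}+2\re\pair{\Theta^{0,2}u,u}.
\end{equation}
On $(0,q)$-forms $\Lambda(\omega\wedge\cdot)$ is multiplication by $n-q$, which is at least one for the degrees present in $u$. So the last two terms of \eqref{weitz} add up to at least $(t-C_n\norm R_\infty)\norm u^2$. Lemma~\ref{norm} bounds $\norm{\mu u}^2$.
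\end{proof}

Neither the curvature of $\beta$ nor a derivative of $\nabla J$ occurs in \eqref{weitz}. It also matters that $C_n$ does not depend on the rank of $E$.

\subsection{The index bundle}

\begin{proposition}\label{index}
Let $f:X\to\Sigma$ be continuous, and let $\alpha$ be a closed real 2-form representing an integral class $\ell$. Suppose that for some $t$,
\begin{equation}\label{gap}
t>\frac1{16}\sup_X|\nabla J|^2+C_n\norm{2\pi\alpha-t\omega}_\infty .
\end{equation}
Then $r=\chi(\ell)$ and $\rho=\chi_f(\ell)$ are integers, and $r\ge0$. For all large $N$ there is a complex vector bundle $H$ on $M_N$ with
\begin{equation}\label{chH}
\ch(H)=\int_\Sigma\ch(\calU)\,(\rho+r\sigma).
\end{equation}
\end{proposition}

\begin{proof}
After a homotopy, $f$ is smooth. Let $L$ be a hermitian line bundle with a connection of curvature $-2\pi i\alpha$. The numbers $r$ and $r+\rho$ are the Riemann--Roch numbers of $\Lambda^{n,0}\otimes L$ and of its product with the pullback of a line bundle of degree one. So they are integers.

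For $U\in M_N$ put $E_U=L^*\otimes f^*U^*$, using the connections of Theorem~\ref{moduli}. Its curvature satisfies
$$
i\Theta=-\Bigl(2\pi\alpha+\frac{2\pi}{N}f^*\sigma\Bigr)\otimes\mathrm{Id}.
$$
Here $J$ and $f$ are fixed, and \eqref{gap} is strict. So for large $N$, Proposition~\ref{vanish} shows that every operator $D_U$ of this family is injective on forms whose degrees have the parity of $n-1$. The same is true for $E=L^*$, so $(-1)^n\int_Xe^{-\ell}\Td(X)\ge0$. By \eqref{vee} this says that $r\ge0$.

Each $D_U$ is elliptic and self-adjoint, and exchanges the two parities. It therefore maps the forms of the parity of $n$ onto those of the other parity. Consequently the spaces $\ker D_U$ form a vector bundle over $M_N$, which represents $(-1)^n$ times the index of the family. Let $H$ be the dual bundle. The index theorem for families \cite{AS} gives
$$
\ch(H^*)=(-1)^n\int_X(\mathrm{id}\times f)^*\ch(\calU^*)\;e^{-\ell}\Td(X).
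$$
By \eqref{vee},
$$
\ch(H)=\int_X(\mathrm{id}\times f)^*\ch(\calU)\;e^{\ell+K}\Td(X).
$$
For every $\gamma\in H^*(\Sigma;\bbQ)$ we have
$$
\int_Xf^*\gamma\;e^{\ell+K}\Td(X)=\int_\Sigma\gamma\,(\rho+r\sigma).
$$
Indeed, this is the definition of $r$ and $\rho$ when $\gamma=1$ and $\gamma=\sigma$, and both sides vanish in degree one. The K\"unneth formula now gives \eqref{chH}.
\end{proof}

\subsection{Stable bundles of degree one}

The right side of \eqref{chH} is always the Chern character of a virtual bundle. We now show that being the Chern character of an actual bundle constrains $r$ and $\rho$. Observe that a bundle of degree one is stable if and only if all its proper subsheaves have degree $\le0$.

\begin{lemma}\label{stable}
Let $N\ge\rho\ge1$. Then $M_\rho$ is nonempty. For each $W\in M_\rho$ there is a $U\in M_N$ with $\Hom(U,W)\ne0$. Moreover, for any $U\in M_N$, every nonzero map $U\to W$ is surjective.
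\end{lemma}

\begin{proof}
Let $U$ be stable of degree one. By Riemann--Roch, $H^1(U^*)\ne0$, so there is a nonsplit extension
$$
0\to\calO\to U'\to U\to0 .
$$
We claim that $U'$ is stable. Let $V\subset U'$ be a subsheaf of degree $\ge1$. Since $\deg(V\cap\calO)\le0$, the image of $V$ in $U$ has degree $\ge1$, and so is all of $U$. Then $V\cap\calO$ has degree zero, so it is $0$ or $\calO$. The first case would split the extension, and in the second $V=U'$. This proves the claim.

Iterating from a line bundle of degree one shows that $M_\rho$ is nonempty. Iterating from $W$ produces $U\in M_N$ with a surjection onto $W$.

Finally, the image of a nonzero map $U\to W$ is a nonzero quotient of a stable bundle of positive degree. It thus has degree $\ge1$, and cannot be a proper subsheaf of $W$.
\end{proof}

\begin{proposition}\label{BN}
Let $N\ge\rho\ge1$ and $r\in\bbZ$. If a complex vector bundle $H$ on $M_N$ satisfies \eqref{chH}, then $r\ge\rho(g-1)$.
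\end{proposition}

\begin{proof}
Suppose not. Adding to $H$ a copy of $\calU|_{M_N\times\{\mathrm{pt}\}}$ raises $r$ by one, so we may assume that $r=\rho(g-1)-1$. Fix $W\in M_\rho$. Then
$$
\ch(W)\Td(\Sigma)=\rho+\bigl(1-\rho(g-1)\bigr)\sigma=\rho-r\sigma .
$$
Choose an effective divisor $Y$ on $\Sigma$ so large that $H^1(U^*\otimes W(Y))=0$ for all $U\in M_N$. Restriction to $Y$ gives a map of holomorphic vector bundles $E_0\to E_1$ on $M_N$, whose fiber at $U$ is
$$
H^0\bigl(U^*\otimes W(Y)\bigr)\longrightarrow H^0\bigl(U^*\otimes W(Y)|_Y\bigr).
$$
The kernel at $U$ is $\Hom(U,W)$, and the cokernel is $H^1(U^*\otimes W)$. By Grothendieck--Riemann--Roch, \eqref{vee} and \eqref{chH},
$$
\ch(E_0)-\ch(E_1)=\int_\Sigma\ch(\calU^*)(\rho-r\sigma)=-\ch(H^*).
$$
Hence $E_1$ and $E_0\oplus H^*$ have the same rank and the same rational Chern classes.

Let $P\to M_N$ be the bundle of lines in $E_0$. It is a smooth projective variety, and we omit pullbacks to it from the notation. The tautological inclusion $\calO(-1)\to E_0$ is a nowhere vanishing section of $E_0(1)$. So in $H^*(P;\bbQ)$,
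\begin{equation}\label{euler}
c_{\mathrm{top}}(E_1(1))=c_{\mathrm{top}}(E_0(1))\;c_{\mathrm{top}}(H^*(1))=0 .
\end{equation}
The composite $\calO(-1)\to E_0\to E_1$ is a holomorphic section $\Phi$ of $E_1(1)$. Its zero set is
$$
Z=\{(U,[\varphi])\;:\;0\ne\varphi\in\Hom(U,W)\},
$$
which is nonempty by Lemma~\ref{stable}.

We check that $\Phi$ is transverse to zero at each $(U,[\varphi])\in Z$. Along the fiber of $P$, the derivative of $\Phi$ has the same image as $E_0\to E_1$. It remains to show that the induced map from $T_UM_N$ to the cokernel,
$$
H^1(\End U)\longrightarrow H^1(U^*\otimes W),
$$
is onto. Up to sign, this map is the obstruction to extending $\varphi$ over a first order deformation of $U$. For the deformation $\dbar+\varepsilon a$, an extension $\varphi+\varepsilon\dot\varphi$ must solve $\dbar\dot\varphi=\varphi\circ a$. The map is therefore $[a]\mapsto\pm[\varphi\circ a]$. By Lemma~\ref{stable}, $\varphi$ is a surjection of vector bundles. So every $(0,1)$-form with values in $U^*\otimes W$ can be written as $\varphi\circ a$, which proves transversality.

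Thus $Z$ is a nonempty compact complex submanifold of $P$, Poincar\'e dual to $c_{\mathrm{top}}(E_1(1))$. It has positive volume for a K\"ahler form on $P$, so its rational homology class is nonzero. This contradicts \eqref{euler}.
\end{proof}

\subsection{The inequality}

We can now prove Theorem~\ref{main}. Put $t=2\pi s$. Since $16t>j(X,\omega)$, there is a compatible $J$ with $\sup|\nabla J|^2<16t$.

Let $\ell$ be a virtually integral class close to $s[\omega]$. Represent it by the sum $\alpha$ of $s\omega$ and a harmonic form. If $\ell$ is close enough, then \eqref{gap} holds. This condition persists when $J$, $\omega$ and $\alpha$ are lifted to a connected finite cover on which $\ell$ is integral.

Apply Proposition~\ref{index} on this cover. Reversing the orientation of $\Sigma$ changes the sign of $\rho$, so we may suppose $\rho\ge0$. If $\rho=0$, we have $r\ge0$. If $\rho>0$, Proposition~\ref{BN} with $N$ large gives $r\ge(g-1)\rho$. Passing to the cover multiplied both $\chi$ and $\chi_f$ by its degree, so on $X$ itself
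$$
\chi(\ell)\ge(g-1)|\chi_f(\ell)| .
$$
Letting $\ell$ tend to $s[\omega]$ completes the proof. \qed

\section{The invariant $j$}

\subsection{Finite covers}

In our examples every class is admissible. This reflects the fact that their fundamental groups are good in the sense of Serre \cite[I, \S2.6]{Se}. We include a direct proof.

\begin{lemma}\label{covers}
Let $X\to\Sigma$ be a fiber bundle whose fiber $F$ is a torus or a closed oriented surface of positive genus. Then every class in $H^2(X;\bbR)$ is admissible.
\end{lemma}

\begin{proof}
It is enough to find, for each integer $q\ge2$, a finite cover on which $H^2(X;\bbZ/q)$ pulls back to zero. On such a cover the integral classes of $X$ become divisible by $q$. Hence all rational classes are virtually integral, and these are dense.

Let $G=\pi_1X$ and $Q=\pi_1F\subset G$, and let $Q'$ be the kernel of $Q\to H_1(F;\bbZ/q)$. Then $G/Q'$ is an extension of $\pi_1\Sigma$ by a finite abelian group of exponent $q$. Over a finite cover of $\Sigma$ this extension becomes central. Over a further cover of degree $q$ its class in $H^2$ vanishes, so it splits. The splitting gives a finite index subgroup $G'\subset G$ with $G'\cap Q=Q'$.

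The corresponding cover $X'$ is a bundle of the same kind as $X$, and its base covers $\Sigma$ with degree divisible by $q$. The covering of fibers kills $H^1(F;\bbZ/q)$. It also kills $H^2(F;\bbZ/q)$, which is spanned by products of classes of degree one. So the map of Serre spectral sequences is zero on $E_2^{0,2}$, $E_2^{1,1}$ and $E_2^{2,0}$, and pullback raises the filtration on $H^2(X;\bbZ/q)$ by one step. Three successive covers of this type kill the whole group.
\end{proof}

\subsection{Surface bundles}

Let $p:X\to\Sigma$ be a bundle with fiber $F$ a closed oriented surface of genus $h\ge2$. Let $\omega$ be a symplectic form inducing the orientation of $X$, and let $\tau$ be the signature. The Euler number is $e=4(g-1)(h-1)$ and the Todd genus is $(e+\tau)/4$. Therefore
\begin{equation}\label{RR}
\begin{split}
\chi(\ell)&=(g-1)(h-1)+\frac\tau4+\frac12\,\ell\cdot(\ell+K),\\
\chi_p(\ell)&=\Bigl(\ell+\frac K2\Bigr)\cdot[F].
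\end{split}
\end{equation}
Put $K_{X/\Sigma}=K-(2g-2)p^*\sigma$.

\begin{proposition}\label{bundles}
Suppose that $K\cdot[F]=2h-2$. Then for all $s\ge j(X,\omega)/32\pi$,
$$
s^2[\omega]^2+s\,K_{X/\Sigma}\cdot[\omega]+\frac\tau2\ \ge\ 0 .
$$
In particular, if $\tau<0$ then $j(X,\omega)>0$.
\end{proposition}

\begin{proof}
By \eqref{RR}, the left side is twice $\chi(s[\omega])-(g-1)\chi_p(s[\omega])$. Apply Theorem~\ref{main} and Lemma~\ref{covers}, and use continuity at the endpoint.
\end{proof}

By the adjunction formula, the hypothesis holds if $\omega$ is positive on the fibers, or is joined to such a form by a path of symplectic forms. Forms positive on the fibers always exist, by Thurston \cite{Th}. Bundles of nonzero signature were constructed by Kodaira and Atiyah \cite{Kod,At}, and reversing the orientation of the base changes the sign of $\tau$.

To treat all symplectic forms at once, we use the adjunction inequality of Seiberg--Witten theory \cite{Ta1,Ta2,KrM,OS}. On a closed symplectic four-manifold with $b^+>1$, every connected embedded oriented surface $T$ of genus $g(T)\ge1$ satisfies
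\begin{equation}\label{adj}
|K\cdot T|+T\cdot T\le2g(T)-2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{allforms}]
Fix a bundle $p_0:X_0\to\Sigma_0$ with fiber genus $h\ge2$ and signature $\tau<0$. Let $\Sigma=\Sigma_0\#\Sigma'$, where $\Sigma'$ has genus $k\ge1$. Let $X\to\Sigma$ be the pullback of $X_0$ under the map collapsing the summand $\Sigma'$ to a point, and let $F_0\subset X_0$ be the fiber over that point. Then $X$ is the fiber sum of $X_0$ and $\Sigma'\times F$, so it also has signature $\tau$. It is symplectic by \cite{Th}. We claim that for large $k$, the canonical class of every symplectic form inducing the orientation of $X$ satisfies
\begin{equation}\label{claim}
|K\cdot[F]|\ge2h-2 .
\end{equation}
Below, $C$ denotes constants independent of $k$ and of the form.

The natural map $\pi:X\to X_0$ has degree one, so it is onto in rational homology. Comparing $b_1$ and Euler numbers gives $b_2(X)=b_2(X_0)+4kh$. The products of the standard curves on $\Sigma'$ and $F$ are $4kh$ tori of square zero, with a nondegenerate hyperbolic intersection form. They are killed by $\pi_*$, so they span its kernel on $H_2(X;\bbQ)$. In particular $b^+(X)>1$. By \eqref{adj}, $K$ vanishes on these tori. Hence $K=\pi^*\kappa$ for some $\kappa\in H^2(X_0;\bbQ)$.

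Since $h\ge2$, the class of $F_0$ is rationally nonzero. Choose, once and for all, connected embedded surfaces $T_1,\dots,T_b$ of positive genus forming a basis of $H_2(X_0;\bbQ)$, such that $T_1$ meets $F_0$ in $m>0$ positive transverse points and the others miss $F_0$. (Intersection points of opposite signs are removed by tubing along $F_0$.) For $i\ge2$, the surface $T_i$ lifts unchanged to $X$. The surface $T_1$ lifts to one of genus $g(T_1)+mk$ with the same self-intersection. So \eqref{adj} gives
$$
|\kappa\cdot T_1|\le2mk+C,\qquad |\kappa\cdot T_i|\le C\quad(i\ge2).
$$
Let $\sigma_0$ be the orientation class of $\Sigma_0$, and write $\kappa=x\,p_0^*\sigma_0+\kappa_0$ with $x=\kappa\cdot T_1/m$. Then $|x|\le2k+C$, and $\kappa_0$ lies in a bounded set. It follows that
$$
K^2=\kappa^2=2x\,K\cdot[F]+\kappa_0^2\le(4k+C)\,|K\cdot[F]|+C .
$$
On the other hand, $K^2=2e+3\tau\ge4k(2h-2)-C$. Since $K\cdot[F]$ is an integer, \eqref{claim} follows for large $k$.

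Fix such a $k$, and suppose that $j(X,\omega)=0$ for some form inducing the orientation. By Lemma~\ref{covers}, we may let $s\to0$ in Theorem~\ref{main}. With \eqref{RR} and \eqref{claim} this gives
$$
(g-1)(h-1)+\frac\tau4\ \ge\ \frac{g-1}2\,|K\cdot[F]|\ \ge\ (g-1)(h-1),
$$
which contradicts $\tau<0$.
\end{proof}

\subsection{Flat bundles}

The remaining two theorems concern bundles $p:X\to\Sigma$ with a flat connection whose holonomy preserves a symplectic form on the fiber $F$. Let $\dim F=2m$. The fiberwise form extends to a closed 2-form $v$ on $X$ with horizontal kernel, so $v^{m+1}=0$. For every positive area form $\eta$ on $\Sigma$, the form $v+p^*\eta$ is symplectic. By Moser's theorem, its isomorphism class depends only on $\int_\Sigma\eta$.

Choose a complex structure on $\Sigma$ and a smooth family of compatible integrable structures on the fibers. Their direct sum $J$ is compatible with all the forms $v+p^*\eta$. Work in a local flat trivialization, with a holomorphic coordinate $z$ on $\Sigma$. Let $\theta^1,\dots,\theta^m$ be a unitary frame of $(1,0)$-forms on the fiber, depending on $z$, and define a matrix $B$ by
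$$
(\del_{\bar z}\theta^a)^{0,1}=\sum_bB_{ab}\,\bar\theta^b .
$$
Because the fibers are integrable, $(d\theta^a)^{0,2}=\sum_bB_{ab}\,d\bar z\wedge\bar\theta^b$. Complete the frame by a multiple $\theta^0$ of $dz$ with $\eta=i\theta^0\wedge\bar\theta^0$. Then $(d\theta^0)^{0,2}=0$. With $|B|^2=\sum|B_{ab}|^2$, Lemma~\ref{norm} gives
\begin{equation}\label{upper}
|\nabla J|^2\,\eta=16\,|B|^2\;i\,dz\wedge d\bar z .
\end{equation}
The right side does not depend on $\eta$.

\begin{proof}[Proof of Theorem~\ref{product}]
The use of flux to build the flat bundle follows Kotschick and Morita \cite{KM}. Give $F$ an area form $\omega_F$ of total area one, and let $G$ be the identity component of its symplectomorphism group. This group is contractible, by Moser's theorem and \cite{EE}. By Banyaga \cite{Ba}, the flux is a surjective homomorphism $G\to H^1(F;\bbR)$ whose kernel, the Hamiltonian group, is perfect.

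Choose $\phi_1,\psi_1\in G$ with fluxes $b_1,b_2$ such that $\int_Fb_1b_2=1$. Their commutator is Hamiltonian. So for some $g\ge2$ there are Hamiltonian maps $\phi_i,\psi_i$, $2\le i\le g$, with
$$
\prod_{i=1}^g[\phi_i,\psi_i]=1 .
$$
This defines a flat $G$-bundle $X$ over a surface $\Sigma$ of genus $g$. Since $G$ is contractible, we can identify $X$ with $\Sigma\times F$ as a $G$-bundle. In particular $v$ restricts to $\omega_F$ on every fiber.

Over a loop in $\Sigma$ with parameter $u$, parallel transport is generated by symplectic vector fields $V_u$ on $F$, and $v=\omega_F-du\wedge\iota_{V_u}\omega_F$. So, up to sign, the component of $[v]$ in $H^1(\Sigma)\otimes H^1(F)$ is the flux of the holonomy. That is,
$$
[v]=[\omega_F]\pm(a_1b_1+a_2b_2)+c\,\sigma
$$
for some $c\in\bbR$, where $a_1,a_2\in H^1(\Sigma)$ are the first two elements of the basis dual to the standard generators. The equation $v^2=0$ forces $|c|=1$. Orient $\Sigma$ so that $c=-1$.

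Put $\omega_A=v+A\,p^*\sigma$, so that $[\omega_A]^2=2A$. For large $A$, the straight path from $\omega_A$ to the product form $\omega_F+A\,p^*\sigma$ consists of symplectic forms. So every $\omega_A$ is joined to a product form, and $K_{X/\Sigma}=(2h-2)[\omega_F]$. Hence
$$
K_{X/\Sigma}\cdot[\omega_A]=(2h-2)(A-1).
$$
As $\tau=0$, Proposition~\ref{bundles} gives $sA\ge(h-1)(1-A)$ for all $s>j/32\pi$. This is the lower bound. The upper bound follows from \eqref{upper}, with $J$ fixed and $\eta=A\sigma$.
\end{proof}

For these forms $K\cdot[\omega_A]\ge0$ by \cite{Ta2}. So \eqref{RR} shows that $\chi(s[\omega_A])>0$ for all $s>0$, as stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{height}]
Give $\Sigma$ the complex structure conjugate to that of $S$, and keep the given complex structures on the fibers. (Almost K\"ahler structures obtained by reversing a complex structure along a subbundle are studied in \cite{ADM}.) With the resulting $J$, the tangent bundle of $X$ is $p^*(\bbE^*\oplus T\Sigma)$. For the orientation of $\Sigma$, the bundle $\bbE$ has degree $-\lambda$. Therefore
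$$
K=(2g-2-\lambda)\,p^*\sigma,\qquad e^K\Td(X)=1+\frac K2 .
$$
Let $V=\int_Fv^m/m!$. Since $v^{m+1}=0$,
$$
\chi_p(s[\omega_A])=s^mV,\qquad
\chi(s[\omega_A])=s^mV\Bigl(sA+g-1-\frac\lambda2\Bigr).
$$
By Theorem~\ref{main} and Lemma~\ref{covers}, $sA\ge\lambda/2$ for all $s>j/32\pi$. This proves the lower bound.

For the upper bound, take the $\theta^a$ to be translation invariant. They then form a frame of $\bbE$ inside the flat bundle with fibers $H^1(F;\mathbb C)$, and $B$ is a function on the base. Differentiating the condition that $\bbE$ is isotropic for the polarization shows that $B$ is symmetric. The subbundle $\bbE$ varies holomorphically in the coordinate $\zeta=\bar z$ of $S$. So the flat connection has the form
$$
\nabla\theta=a\,\theta+B\,d\zeta\;\bar\theta,\qquad
\nabla\bar\theta=\bar a\,\bar\theta+\bar B\,d\bar\zeta\;\theta,
$$
where $a$ is the matrix of a connection on $\bbE$. Flatness gives $da-a\wedge a=B\bar B\,d\zeta\wedge d\bar\zeta$. Taking the trace and using the symmetry of $B$, we find
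$$
2\pi\lambda=\int_S|B|^2\,i\,d\zeta\wedge d\bar\zeta=\int_\Sigma\psi,
\qquad\text{where }\psi=|B|^2\,i\,dz\wedge d\bar z\ge0 .
$$
For $\varepsilon>0$, the form $\eta=A(\psi+\varepsilon\sigma)/(2\pi\lambda+\varepsilon)$ is a positive area form of total area $A$. So $v+p^*\eta$ is isomorphic to $\omega_A$. For this form, \eqref{upper} gives
$$
|\nabla J|^2\le\frac{16(2\pi\lambda+\varepsilon)}{A}.
$$
Letting $\varepsilon\to0$, we conclude that $j(X,\omega_A)\le32\pi\lambda/A$.
\end{proof}

\begin{thebibliography}{CGGH}

\bibitem[ADM]{ADM} V. Apostolov, T. Dr\u aghici and A. Moroianu, A splitting theorem for K\"ahler manifolds whose Ricci tensors have constant eigenvalues, \emph{Internat. J. Math.} 12 (2001).

\bibitem[Ar]{Ar} S. Ju. Arakelov, Families of algebraic curves with fixed degeneracies, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 35 (1971).

\bibitem[At]{At} M. F. Atiyah, The signature of fibre-bundles, in \emph{Global Analysis}, Univ. Tokyo Press, 1969.

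\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983).

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, The index of elliptic operators IV, \emph{Ann. of Math.} 93 (1971).

\bibitem[Ba]{Ba} A. Banyaga, Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique, \emph{Comment. Math. Helv.} 53 (1978).

\bibitem[BU1]{BU96} D. Borthwick and A. Uribe, Almost complex structures and geometric quantization, \emph{Math. Res. Lett.} 3 (1996).

\bibitem[BU2]{BU} D. Borthwick and A. Uribe, The spectral density function for the Laplacian on high tensor powers of a line bundle, \emph{Ann. Global Anal. Geom.} 21 (2002).

\bibitem[CGGH]{CGGH} M. Cahen, M. G\'erard, S. Gutt and M. Hayyani, Distributions associated to almost complex structures on symplectic manifolds, arXiv:2002.02335.

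\bibitem[CW]{CW} J. Cirici and S. O. Wilson, Topological and geometric aspects of almost K\"ahler manifolds via harmonic theory, \emph{Selecta Math.} 26 (2020).

\bibitem[Do]{Do} S. K. Donaldson, A new proof of a theorem of Narasimhan and Seshadri, \emph{J. Differential Geom.} 18 (1983).

\bibitem[EE]{EE} C. J. Earle and J. Eells, A fibre bundle description of Teichm\"uller theory, \emph{J. Differential Geom.} 3 (1969).

\bibitem[Ev]{Ev} J. D. Evans, The infimum of the Nijenhuis energy, arXiv:1109.4854.

\bibitem[Fu]{Fu} T. Fujita, On K\"ahler fiber spaces over curves, \emph{J. Math. Soc. Japan} 30 (1978).

\bibitem[GU]{GU} V. Guillemin and A. Uribe, The Laplace operator on the $n$-th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$, \emph{Asymptotic Anal.} 1 (1988).

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, vol.~II, Interscience, 1969.

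\bibitem[Kod]{Kod} K. Kodaira, A certain type of irregular algebraic surfaces, \emph{J. Analyse Math.} 19 (1967).

\bibitem[Kol]{Kol} J. Koll\'ar, Higher direct images of dualizing sheaves I, \emph{Ann. of Math.} 123 (1986).

\bibitem[KM]{KM} D. Kotschick and S. Morita, Signatures of foliated surface bundles and the symplectomorphism groups of surfaces, \emph{Topology} 44 (2005).

\bibitem[KrM]{KrM} P. B. Kronheimer and T. S. Mrowka, The genus of embedded surfaces in the projective plane, \emph{Math. Res. Lett.} 1 (1994).

\bibitem[LP]{LP} R. Lazarsfeld and M. Popa, Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds, \emph{Invent. Math.} 182 (2010).

\bibitem[MM1]{MM02} X. Ma and G. Marinescu, The spin$^c$ Dirac operator on high tensor powers of a line bundle, \emph{Math. Z.} 240 (2002).

\bibitem[MM2]{MM08} X. Ma and G. Marinescu, Generalized Bergman kernels on symplectic manifolds, \emph{Adv. Math.} 217 (2008).

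\bibitem[NS]{NS} M. S. Narasimhan and C. S. Seshadri, Stable and unitary vector bundles on a compact Riemann surface, \emph{Ann. of Math.} 82 (1965).

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, The symplectic Thom conjecture, \emph{Ann. of Math.} 151 (2000).

\bibitem[Se]{Se} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem[Ta1]{Ta1} C. H. Taubes, The Seiberg--Witten invariants and symplectic forms, \emph{Math. Res. Lett.} 1 (1994).

\bibitem[Ta2]{Ta2} C. H. Taubes, SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves, \emph{J. Amer. Math. Soc.} 9 (1996).

\bibitem[Th]{Th} W. P. Thurston, Some simple examples of symplectic manifolds, \emph{Proc. Amer. Math. Soc.} 55 (1976).

\end{thebibliography}

\end{document}
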